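# Matrix completion with adversarially missing entries by nuclear norm minimization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the completion of an $n\times n$ matrix of rank $r$ whose missing entries are selected by an adversary who knows the matrix. Classical guarantees allow this adversary to hide a fraction of order $1/r$ of each row and column. We show that, when the row and column spaces are uniformly random, the fraction can be an absolute constant, for all ranks up to a constant multiple of $n$. With high probability, nuclear norm minimization succeeds for all such patterns at once, and it is stable to noise. We also show that exact recovery persists when the adversary deletes a constant fraction of a random sample of only $O(n(r+\log n))$ entries. The proof extends, from vectors to volumes, the fact that a random subspace has little mass on every small set of coordinates. Finally, we show by an example that controlling the vectors supported on the missing entries is not sufficient.

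## 1 Introduction

Matrix completion consists in recovering a matrix $M\in\mathbb R^{n\times n}$ of rank $r$ from its entries on a set $\Omega$. The standard method, analyzed by Candès and Recht [CR09], returns the matrix of smallest nuclear norm that agrees with the observations.

When $\Omega$ is random and independent of $M$, this method is well understood. Let $\mu$ be the coherence of $M$: the coordinate vectors have projections of squared norm at most $\mu r/n$ on its row and column spaces. After a long series of improvements, including [CT10, DC20], it is now known that $O(\mu rn\log n)$ entries suffice [Har26, Yan26].

In applications, however, an entry is often missing because of its value: a sensor saturates, or a user declines to give a bad rating. A model that covers all such mechanisms lets an adversary look at $M$, then hide at most a fraction $\alpha$ of each row and column. The deterministic analyses of [CSPW11, HKZ11, CJSC13] apply to this model, and tolerate at best a fraction of order $1/(\mu r)$. Under incoherence alone, this cannot be improved: in a block-diagonal matrix with $r$ constant blocks, the adversary can hide a whole block.

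Other works on non-uniform patterns do not remove this dependence on the rank. Bhojanapalli and Jain [BJ14] treat expanders of degree at least of order $\mu^2r^2$, under a stronger incoherence assumption. Chatterjee [Cha20] characterizes the patterns that allow approximate recovery at bounded rank. The conditions of [PBN16] give uniqueness, but no efficient algorithm. The adversary of [CG18] can only reveal additional entries. Two works exploit the randomness of the singular subspaces, but for a random pattern: the preprint [WGRM09], which announced a result at rank proportional to $n$, and [KLLST23].

This leaves two questions about the random orthogonal model of [CR09], in which the row and column spaces are uniformly distributed.

- Can a typical matrix be efficiently completed when an adversary hides a constant fraction of each row and column, whatever the rank?
- Is this still possible when the entries available before the adversary acts are as few as possible?

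We answer both positively.

**Theorem** (See Corollary 3.7). *Let $r\le n/100$. With probability at least $1-4e^{-n/500}$ over the row and column spaces of $M$, nuclear norm minimization recovers $M$ from every set $\Omega$ that misses at most $n/5000$ entries in each row and column.*

**Theorem** (See Theorem 4.1). *There exist $\alpha,C>0$ with the following property. Let each entry be sampled with probability $p\ge C(r+\log n)/n$. With probability at least $1-5n^{-2}$, nuclear norm minimization recovers $M$ after any deletion of at most $\alpha pn$ sampled entries in each row and column.*

The singular values of $M$ are arbitrary. The rank, the sampling rate and the deleted fraction are all optimal up to absolute constants. We do not determine the best constants (see Section 5).

Our starting point is Waldspurger's analysis of alternating projections for phase retrieval [Wal16]. There, the error is split into a regular part and a part supported on a small exceptional set, which depends on the data. The second part is harmless because a Gaussian subspace $\mathcal V$ has little mass on *every* small set [Wal16, Lemma B.2]:
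$$\|P_{\mathcal V}x\|\le\eta\|x\|\qquad\text{for all sparse }x. \tag{1}$$
No independence between the exceptional set and the subspace is then needed. Estimates of this type go back to Kashin, and they are the basis of the regular subspaces of [KLLST23].

The entries hidden by an adversary are exceptional sets of the same nature. But (1) controls Frobenius norms, and passing to the nuclear norm costs a factor $\sqrt r$. We avoid this loss by proving that $P_{\mathcal V}$ contracts by $\eta^k$ the *volume* spanned by any $k$ sparse vectors. An integral formula turns this into a contraction of the nuclear norm.

Liu, Liu, Yuan and Wang [LLYW21] state a sufficient condition that does not involve the rank. We quote it from memory: (1) should hold with $\eta^2<1/4$ for the vectors supported on the missing part of a row, and likewise for columns. This statement would imply the first theorem above, with other constants. However, Proposition 5.1 shows that the condition is not sufficient, for any $\eta>0$.

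Several of our tools are borrowed. Bounding a supremum through tensor powers is an idea of Barvinok [Bar02]. Lemma 3.3 is due to Kiefer and Wolfowitz [KW60]. Comparing sums of singular values through characteristic polynomials goes back to Coulson [Cou40]. Rademacher bounds for the nuclear norm ball were used in [SS05].

Section 2 defines the problem. Section 3 proves the first theorem, and Section 4 the second. Section 5 describes obstructions and states a conjecture. The technical lemmas are proved in the appendices.

### 1.1 Notations

We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. The Frobenius and nuclear norms are $\|\cdot\|_F$ and $\|\cdot\|_*$. The rows of $Z$ are $Z_i$, its columns are $Z^j$, and
$$\|Z\|_{\rm row}=\sum_i\|Z_i\|,\qquad \|Z\|_{\rm col}=\sum_j\|Z^j\|.$$
The orthogonal projection onto $\mathcal V$ is $P_{\mathcal V}$, and $P_{\mathcal V}^\perp=I-P_{\mathcal V}$. The operator $P_\Omega$ sets to zero the entries outside $\Omega$. A vector is *$s$-sparse* if it has at most $s$ nonzero entries.

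## 2 Problem setup

### 2.1 Matrix completion problem

Let $\mathcal U,\mathcal V\subset\mathbb R^n$ have dimension $r\ge1$. We set
$$\mathcal M=\{M\in\mathbb R^{n\times n}: M=P_{\mathcal U}MP_{\mathcal V}\}.$$
In the probabilistic statements, each of $\mathcal U$ and $\mathcal V$ is uniformly distributed among the subspaces of dimension $r$. They need not be independent, so the symmetric case $\mathcal U=\mathcal V$ is included. They are unknown to the algorithm.

### 2.2 Nuclear norm minimization

Given observations $B$ on $\Omega$ and a noise level $\epsilon\ge0$, we solve the semidefinite program
$$\text{minimize }\|X\|_*\quad\text{such that}\quad\|P_\Omega(X-B)\|_F\le\epsilon. \tag{2}$$
We say that $M$ is *recovered from $\Omega$* if it is the unique minimizer when $B=M$ and $\epsilon=0$. We use the following classical inequality, proved in Appendix A.

**Proposition 2.1.** *For any $M\in\mathcal M$ and any matrix $\Delta$,*
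$$\|M+\Delta\|_*\ge\|M\|_*+\|P_{\mathcal U}^\perp\Delta P_{\mathcal V}^\perp\|_*-\|P_{\mathcal U}\Delta P_{\mathcal V}\|_*.$$

## 3 Adversarial deletions in the full matrix

### 3.1 Contraction of volumes

**Definition 3.1.** A subspace $\mathcal V\subset\mathbb R^n$ is *$(\eta,s)$-spread* if, for every $k\ge1$ and every $k\times n$ matrix $F$ with $s$-sparse rows,
$$\det(FP_{\mathcal V}F^T)\le\eta^{2k}\det(FF^T).$$

For $k=1$, this is (1). For large $k$, the rows of $F$ can be nearly dependent, and their span can contain any given vector. A net of the rows therefore does not give a net of the spans. We use a polynomial argument instead.

**Theorem 3.2.** *Let $1\le s\le n$, and let $m\ge3s\log(en/s)$ be an integer. Let $\eta\le1$ be positive, with $\eta^2\ge e(r+2m)/n$. A uniform subspace $\mathcal V$ of dimension $r$ is $(\eta,s)$-spread with probability at least $1-2e^{-m/3}$.*

*Proof.* We need two lemmas, proved in Appendix B.

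**Lemma 3.3.** *Let $\mathcal X$ be a compact subset of a Euclidean space, whose span has dimension $\kappa\geq1$. There is a probability measure $\nu$ on $\mathcal X$ such that, for all $A\succeq0$ and $x\in\mathcal X$,*
$$\langle x,Ax\rangle\le\kappa\int\langle y,Ay\rangle\,d\nu(y).$$

**Lemma 3.4.** *Let $F$ be a fixed $k\times n$ matrix of rank $k\le r$. For every integer $m\ge1$,*
$$\mathbb E\left(\frac{\det(FP_{\mathcal V}F^T)}{\det(FF^T)}\right)^m\le\left(\frac{r+2m}n\right)^{km}.$$

If $k>r$, or if the rows of $F$ are dependent, then $\det(FP_{\mathcal V}F^T)=0$. So we fix $k\le r$ and sets $T_1,\dots,T_k$ of cardinality $s$. We consider the matrices $F$ of rank $k$ whose $i$-th row is supported in $T_i$ for each $i$, assuming that some exist.

To such a matrix, we associate the unit $k$-vector
$$\omega=\frac{F_1\wedge\dots\wedge F_k}{\|F_1\wedge\dots\wedge F_k\|}.$$
It satisfies
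$$\Phi(\omega):=\langle\omega,(\wedge^kP_{\mathcal V})\omega\rangle=\frac{\det(FP_{\mathcal V}F^T)}{\det(FF^T)}.$$

Let $\mathcal X$ be the closure of the set of all tensors $\omega^{\otimes m}$ obtained in this way. The unit decomposable $k$-vectors form a compact set, so every element of $\mathcal X$ is the $m$-th tensor power of one of them.

The map $F\mapsto(F_1\wedge\dots\wedge F_k)^{\otimes m}$ is polynomial. It is homogeneous of degree $m$ in the $s$ free coordinates of each row. Its values lie in the span of its coefficients, so $\mathcal X$ spans a space of dimension
$$\kappa\le\binom{s+m-1}{m}^k\le\binom{s+m}{s}^k.$$

We apply Lemma 3.3 with $A=(\wedge^kP_{\mathcal V})^{\otimes m}$. The measure $\nu$ does not depend on $\mathcal V$. Lemma 3.4 therefore gives
$$\mathbb E\sup_\omega\Phi(\omega)^m\le\binom{s+m}{s}^k\left(\frac{r+2m}n\right)^{km}\le\binom{s+m}{s}^k\eta^{2km}e^{-km}.$$

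There are $\binom ns^k$ choices of supports. Our assumptions imply $s\le m\le n/2$, so
$$\binom ns\binom{s+m}s\le\left(\frac{en}s\right)^{2s}\le e^{2m/3}.$$
By Markov's inequality and a union bound, Definition 3.1 fails for this value of $k$ with probability at most $e^{-km/3}$. As $m\ge3$, the sum over $k\ge1$ is at most $2e^{-m/3}$. ∎

### 3.2 From volumes to the nuclear norm

The next theorem is deterministic. With $R=0$, it says that $\|SP_{\mathcal V}\|_*\le\eta\|S\|_*$ for every matrix $S$ with sparse rows. The remainder $R$ will account for noise, and later for subsampling.

**Theorem 3.5.** *Let $\mathcal V$ be $(\eta,s)$-spread. Let $S=Z+R$ be an $n\times n$ matrix with $s$-sparse rows. For every $Y$ with $\|Y\|\le1$,*
$$\langle Y,SP_{\mathcal V}\rangle\le\eta\Big(\|Z\|_*+\sqrt2\sum_i\|Y_i\|\,\|R_i\|\Big).$$

*Proof.* Let $W=\eta^{-1}SP_{\mathcal V}$. By Definition 3.1, each principal minor of $WW^T$ is at most the corresponding minor of $SS^T$. For any matrix $G$,
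$$\det(\operatorname{Diag}(a)+G)=\sum_{J\subset\{1,\dots,n\}}\det(G_{JJ})\prod_{i\notin J}a_i.$$
Hence, for any $D=\operatorname{Diag}(d_1,\dots,d_n)$ with positive diagonal and any $t>0$,
$$\det(t^2I+D^2+WW^T)\le\det(t^2I+D^2+SS^T).$$
We divide by $t^{2n}$, take logarithms and integrate over $t$. Since $\int_0^\infty\log(1+a/t^2)\,dt=\pi\sqrt a$ for $a\ge0$, we get
$$\operatorname{Tr}(D^2+WW^T)^{1/2}\le\operatorname{Tr}(D^2+SS^T)^{1/2}.$$
In terms of the concatenated $n\times2n$ matrices, this reads
$$\|[D\ \ W]\|_*\le\|[D\ \ S]\|_*. \tag{3}$$

We bound the right side first. The nuclear norm is at most the sum of the norms of the rows, so
$$\|[D\ \ S]\|_*\le\|Z\|_*+\sum_i\sqrt{d_i^2+\|R_i\|^2}\le\|Z\|_*+\sum_i\Big(d_i+\frac{\|R_i\|^2}{2d_i}\Big).$$

For the left side, let $H=(I-YY^T)^{1/2}$. The matrix $[H\ \ Y]$ has operator norm $1$. Moreover, $H\succeq H^2$, so $H_{ii}\ge1-\|Y_i\|^2$. By duality,
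$$\|[D\ \ W]\|_*\ge\sum_id_i(1-\|Y_i\|^2)+\langle Y,W\rangle.$$

Combining these two bounds with (3),
$$\langle Y,W\rangle\le\|Z\|_*+\sum_i\Big(\frac{\|R_i\|^2}{2d_i}+d_i\|Y_i\|^2\Big).$$
We conclude by taking the infimum over each $d_i>0$. ∎

### 3.3 Exact and stable recovery

**Theorem 3.6.** *Let $\mathcal U$ and $\mathcal V$ be $(1/4,s)$-spread, and let $\Omega$ miss at most $s$ entries in each row and column. Let $M$ be any matrix such that $\|P_\Omega(M-B)\|_F\le\epsilon$. Then any minimizer $\hat X$ of (2) satisfies*
$$\|\hat X-M\|_*\le8\inf_{M_0\in\mathcal M}\|M-M_0\|_*+36\sqrt r\,\epsilon. \tag{4}$$
*In particular, every $M\in\mathcal M$ is recovered from $\Omega$.*

*Proof.* Let $\Delta=\hat X-M$ and $R=-P_\Omega\Delta$, so that $\|R\|_F\le2\epsilon$. The matrix $S=\Delta+R$ has $s$-sparse rows and columns.

Let $Y$ be the partial isometry in the polar decomposition of $SP_{\mathcal V}$. Its rank is at most $r$, so $\|Y\|_F\le\sqrt r$. Theorem 3.5 and the Cauchy–Schwarz inequality give
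$$\|SP_{\mathcal V}\|_*\le\tfrac14\big(\|\Delta\|_*+\sqrt{2r}\,\|R\|_F\big).$$
As $\|RP_{\mathcal V}\|_*\le\sqrt r\|R\|_F$, we obtain
$$\|\Delta P_{\mathcal V}\|_*\le b:=\tfrac14\|\Delta\|_*+3\sqrt r\,\epsilon.$$
By transposition, $\|P_{\mathcal U}\Delta\|_*\le b$. From the decomposition
$$\Delta=P_{\mathcal U}\Delta+P_{\mathcal U}^\perp\Delta P_{\mathcal V}+P_{\mathcal U}^\perp\Delta P_{\mathcal V}^\perp,$$
we deduce $\|P_{\mathcal U}^\perp\Delta P_{\mathcal V}^\perp\|_*\ge\|\Delta\|_*-2b$. We also have $\|P_{\mathcal U}\Delta P_{\mathcal V}\|_*\le b$.

Let $M_0\in\mathcal M$ and $t=\|M-M_0\|_*$. Since $M$ is feasible, Proposition 2.1 yields
$$\|M_0\|_*+t\ge\|M\|_*\ge\|\hat X\|_*\ge\|M_0+\Delta\|_*-t\ge\|M_0\|_*+\|\Delta\|_*-3b-t.$$
So $\frac14\|\Delta\|_*\le2t+9\sqrt r\,\epsilon$. ∎

The term $\sqrt r\,\epsilon$ is unavoidable for any algorithm. Indeed, $\mathcal M$ contains matrices at distance $\epsilon$ in Frobenius norm and $\sqrt r\,\epsilon$ in nuclear norm.

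**Corollary 3.7.** *Let $r\le n/100$. With probability at least $1-4e^{-n/500}$, the conclusions of Theorem 3.6 hold simultaneously for all sets $\Omega$ that miss at most $n/5000$ entries in each row and column.*

*Proof.* Let $s=\lfloor n/5000\rfloor$. If $s=0$, every subspace is $(1/4,s)$-spread. Otherwise, we set $m=\lfloor0.0064\,n\rfloor\ge0.0062\,n$. Then
$$3s\log(en/s)\le0.0058\,n\le m,\qquad \frac{e(r+2m)}n\le0.0228\,e<\frac1{16}.$$
We apply Theorem 3.2 to $\mathcal U$ and to $\mathcal V$. ∎

## 4 Adversarial deletions in a sparse sample

### 4.1 Main result

Let $\Omega_0$ contain each entry independently with probability $p$, independently of $(\mathcal U,\mathcal V)$. We set $d=pn$ and $\bar r=r+\log n$. A set $\Omega$ is *$\alpha$-admissible* if $\Omega_0\setminus\Omega$ has at most $\alpha d$ elements in each row and column. It may depend on $\Omega_0$ and on the matrix.

**Theorem 4.1.** *There exist absolute constants $\alpha,C>0$ such that, if $d\ge C\bar r$, the following holds with probability at least $1-5n^{-2}$: every $M\in\mathcal M$ is recovered from every $\alpha$-admissible set.*

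The order of $d$ is optimal. Each row needs $r$ observations, and if $d\le\frac12\log n$, then with high probability some row has none.

The nuclear norm is no longer the right measure of the error. A matrix supported on one row can vanish on $\Omega$ and still be almost equal to its projection on $\mathcal V$. We therefore give a lower cost to isolated rows and columns. For a constant $K\ge1$, let $\rho=K\sqrt{\bar r/n}$, and define
$$\|Z\|_\diamond=\min\big\{\|Z_0\|_*+\rho\|R\|_{\rm row}+\rho\|Q\|_{\rm col}:\ Z=Z_0+R+Q,\ R=RP_{\mathcal V},\ Q=P_{\mathcal U}Q\big\}.$$
This is a norm, and $\|Z\|_\diamond\le\|Z\|_*$.

**Proposition 4.2.** *There exist $\alpha,C>0$ and $K\ge9$ such that, if $d\ge C\bar r$, the following holds with probability at least $1-5n^{-2}$. First,*
$$\max_j\|P_{\mathcal U}e_j\|,\ \max_j\|P_{\mathcal V}e_j\|\le9\sqrt{\bar r/n}. \tag{5}$$
*Second, every $\Delta$ that vanishes on an $\alpha$-admissible set satisfies*
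$$\|\Delta P_{\mathcal V}\|_\diamond\le\tfrac15\|\Delta\|_\diamond,\qquad\|P_{\mathcal U}\Delta\|_\diamond\le\tfrac15\|\Delta\|_\diamond.$$

We first deduce the theorem from this proposition.

*Proof of Theorem 4.1.* By (5), for any matrix $R$,
$$\|P_{\mathcal U}R\|_*\le\sum_i\|P_{\mathcal U}e_i\|\,\|R_i\|\le\rho\|R\|_{\rm row}.$$
Similarly, $\|QP_{\mathcal V}\|_*\le\rho\|Q\|_{\rm col}$. So $\|P_{\mathcal U}ZP_{\mathcal V}\|_*\le\|Z\|_\diamond$ for every $Z$.

Let $\Delta\ne0$ vanish on an admissible set, with $\|\Delta\|_\diamond=1$. Taking $Z=\Delta P_{\mathcal V}$, we get $\|P_{\mathcal U}\Delta P_{\mathcal V}\|_*\le\frac15$. Then
$$\|P_{\mathcal U}^\perp\Delta P_{\mathcal V}^\perp\|_*\ge\|\Delta-P_{\mathcal U}\Delta-\Delta P_{\mathcal V}+P_{\mathcal U}\Delta P_{\mathcal V}\|_\diamond\ge\tfrac25.$$
By homogeneity and Proposition 2.1, any nonzero perturbation that vanishes on an admissible set strictly increases the nuclear norm of $M$. ∎

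### 4.2 Proof of Proposition 4.2

We show that $\Delta$ is the sum of a small matrix and a matrix with sparse rows, then apply Theorem 3.5. The first step relies on the following lemma, proved in Appendix C. We write $\delta_{ij}$ for the indicator of $(i,j)\in\Omega_0$.

**Lemma 4.3.** *There is an absolute constant $C_0\geq 1$ with the following property. Let $n\ge3$, $d\ge\log n$ and $K\ge1$. With probability at least $1-n^{-2}$, for all $Z\in\mathbb R^{n\times n}$ and $\tau\in\mathbb R_+^n$,*
$$\sum_{i,j}(p-\delta_{ij})\min(|Z_{ij}|,\tau_i)\le C_0\sqrt d\,\Big(\|Z\|_\diamond+\sqrt{\log n}\sum_i\tau_i\Big).$$

**Choice of the constants.** Let $\eta=1/30$. Since $n\ge d\ge C\bar r$, a large $C$ forces $n$ to be large and $r/n$ to be small. We can thus fix $\beta>0$ such that, for $C$ large enough, Theorem 3.2 applies with $s=\lceil\beta n\rceil$ and $m=\lceil3s\log(en/s)\rceil$. The subspaces $\mathcal U$ and $\mathcal V$ are then $(\eta,s)$-spread, except with probability $4e^{-\beta n}\le n^{-2}$. We set
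$$\alpha=\beta/4,\qquad K=\max(9/\eta,\ \beta^{-1/2}),$$
and we also require $C\ge(2C_0K/(\beta\eta))^2$.

Let $\ell=\lceil\log n\rceil$, so that $r+2\ell\le4\bar r$. We use Lemma 3.4 with $k=1$ and $m=\ell$. By Markov's inequality, $\|P_{\mathcal V}e_j\|^2>4e^3\bar r/n$ has probability at most $n^{-3}$. As $4e^3<81$, (5) fails with probability at most $2n^{-2}$.

From now on, we assume that both subspaces are spread, that (5) holds, and that Lemma 4.3 and its transposed version hold. This has probability at least $1-5n^{-2}$. By symmetry, it suffices to bound $\Delta P_{\mathcal V}$. We normalize $\|\Delta\|_\diamond=1$ and fix an optimal decomposition $\Delta=Z_0+R+Q$.

**Step 1: the large entries are rare.** Let $\tau_i$ be the $s$-th largest modulus in row $i$ of $\Delta$. Since $\Delta$ vanishes on an admissible set,
$$p\sum_j\min(|\Delta_{ij}|,\tau_i)\ge\beta d\,\tau_i,\qquad\sum_j\delta_{ij}\min(|\Delta_{ij}|,\tau_i)\le\alpha d\,\tau_i.$$
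Our choice of $C$ ensures $C_0\sqrt{d\log n}\le\beta d/4$. Lemma 4.3 therefore gives
$$\frac{\beta d}2\sum_i\tau_i\le C_0\sqrt d.$$

We write $\Delta=S+E$, where $S$ retains the entries with $|\Delta_{ij}|>\tau_i$. The rows of $S$ are $s$-sparse, and
$$\rho\|E\|_{\rm row}\le\rho\sqrt n\sum_i\tau_i\le\frac{2C_0K}\beta\sqrt{\frac{\bar r}d}\le\eta. \tag{6}$$

**Step 2: the heavy columns.** Let $J=\{j:\|Q^j\|>1/(\rho\beta n)\}$. Since $\|Q\|_{\rm col}\le1/\rho$, we have $|J|\le\beta n\le s$. Let $\Pi$ be the coordinate projection onto $J$, and $\Pi'=I-\Pi$.

The case $k=1$ of Definition 3.1 gives $\|\Pi P_{\mathcal V}\|\le\eta$. Using also (5),
$$\begin{aligned}\|\Delta\Pi P_{\mathcal V}\|_\diamond&\le\|Z_0\Pi P_{\mathcal V}\|_*+\rho\|R\Pi P_{\mathcal V}\|_{\rm row}+\sum_{j\in J}\|Q^j\|\,\|P_{\mathcal V}e_j\|\\&\le\eta+9/K\le2\eta.\end{aligned} \tag{7}$$

**Step 3: the other columns.** The matrix $Q\Pi'$ has rank at most $r$, and
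$$\|Q\Pi'\|_F^2\le\frac{\|Q\|_{\rm col}}{\rho\beta n}\le\frac1{\beta K^2\bar r}\le\frac1r.$$
So $\|Q\Pi'\|_*\le1$.

We introduce the one-sided norm
$$\|Z\|_\rho=\min\{\|Z'\|_*+\rho\|R'\|_{\rm row}:Z=Z'+R'\}.$$
Since $S\Pi'=(Z_0\Pi'+Q\Pi')+(R\Pi'-E\Pi')$, Equation (6) implies $\|S\Pi'\|_\rho\le2+\eta$.

The unit ball of the dual norm is $\{Y:\|Y\|\le1,\ \max_i\|Y_i\|\le\rho\}$. We apply Theorem 3.5 to an optimal decomposition of $S\Pi'$, and take the supremum over this ball:
$$\|S\Pi'P_{\mathcal V}\|_\rho\le\sqrt2\,\eta\,\|S\Pi'\|_\rho\le3\eta.$$

For any $W$, we have $\|WP_{\mathcal V}\|_\diamond\le\|WP_{\mathcal V}\|_\rho$, as can be seen by multiplying a decomposition on the right by $P_{\mathcal V}$. With (6), this yields $\|\Delta\Pi'P_{\mathcal V}\|_\diamond\le4\eta$. Adding (7), we obtain $\|\Delta P_{\mathcal V}\|_\diamond\le6\eta=1/5$. ∎

## 5 Obstructions

### 5.1 Vectors do not suffice

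The next proposition shows that Theorem 3.6 becomes false if we only control the vectors supported on the missing part of a single row or column.

**Proposition 5.1.** *For every $\eta>0$, there exist $n$, a symmetric matrix $M$ with range $\mathcal U$, and a symmetric set $\Omega$ such that:*

1. *$M$ has coherence $1$ and rank at most $\eta n$, and $\Omega$ misses at most $\eta n$ entries per row;*
2. *$\|P_{\mathcal U}x\|\le\eta\|x\|$ for every $x$ supported on the missing part of a row;*
3. *some matrix $X$ agrees with $M$ on $\Omega$ and satisfies $\|X\|_*\le\eta\|M\|_*$.*

*Proof.* Let $A$ be the adjacency matrix of the cycle $\mathbb Z/5\mathbb Z$. Its eigenvalues are $2$, $(\sqrt5-1)/2$ and $-(\sqrt5+1)/2$, the last two with multiplicity two. They satisfy
$$\sum\lambda=0,\qquad\frac{\sum\lambda|\lambda|}{\sum|\lambda|}=\frac{4-2\sqrt5}{2+2\sqrt5}<-\frac1{20}. \tag{8}$$

Let $n=5^N$ and $\Delta=A^{\otimes N}$. Let $\Omega$ be the set where $\Delta$ vanishes; it misses $2^N$ entries per row. Let $A_{(t)}$ act as $A$ on the $t$-th tensor factor, and let $H=\sum_tA_{(t)}$. We define $\mathcal U$ as the spectral subspace of $H$ for the eigenvalues at most $-N/20$, and set
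$$M=-P_{\mathcal U}\Delta,\qquad X=M+\Delta=P_{\mathcal U}^\perp\Delta.$$
Since $\Delta$ is invertible and commutes with $H$, the matrix $M$ is symmetric and has range $\mathcal U$.

The projection $P_{\mathcal U}$ commutes with translations, so its diagonal is constant and the coherence is $1$. The ratio $\dim\mathcal U/n$ is the probability that $\lambda_1+\dots+\lambda_N\le-N/20$, for independent uniformly chosen eigenvalues of $A$. By (8) and the law of large numbers, it goes to $0$. This proves the first property for $N$ large.

The missing part of row $(j_1,\dots,j_N)$ is $\prod_t\{j_t-1,j_t+1\}$. The vertices $j_t-1$ and $j_t+1$ are not adjacent. So, for $x$ supported on this set, $\langle x,A_{(t)}A_{(t')}x\rangle=0$ whenever $t\ne t'$. Hence $\|Hx\|^2\le4N\|x\|^2$, and
$$\|P_{\mathcal U}x\|\le\frac{20}N\|Hx\|\le\frac{40}{\sqrt N}\|x\|.$$

Finally, $\|M\|_*+\|X\|_*=\|\Delta\|_*$. The ratio $\|M\|_*/\|\Delta\|_*$ is the probability that $\lambda_1+\dots+\lambda_N\le-N/20$, when each eigenvalue is now chosen with probability proportional to its modulus. By (8), it goes to $1$. ∎

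### 5.2 The fraction of deleted entries

No algorithm tolerates a fraction $1/2$. Indeed, let $n$ be even and $D=\operatorname{Diag}(I_{n/2},-I_{n/2})$. The matrices $M$ and $DMD$ have the same rank, and they agree on the two diagonal blocks.

Nuclear norm minimization fails earlier, even at rank one. Let $M=uv^T$, where $u$ and $v$ are uniform unit vectors. Let $u'$ and $v'$ retain their entries of modulus at least $3/(2\sqrt n)$. By the law of large numbers, with probability going to $1$, these vectors are $(n/7)$-sparse, while $a=\|u'\|^2$ and $b=\|v'\|^2$ exceed $1/2$. The derivative of the nuclear norm at $M$ in the direction $-u'v'^T$ is
$$-ab+\sqrt{ab(1-a)(1-b)}<0.$$
So hiding the support of $u'v'^T$ prevents recovery.

Another algorithm may be able to close the gap. We have no proof of the following statement.

**Conjecture 5.2.** *For every $\alpha<1/2$, there exist $c>0$ and a polynomial-time algorithm that, with high probability, recovers a matrix of rank $r\le cn$ from the random orthogonal model after any deletion of at most $\alpha n$ entries in each row and column.*

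## Appendix A. Proposition 2.1

The matrices $2P_{\mathcal U}-I$ and $2P_{\mathcal V}-I$ are orthogonal. For any $X$, the average of $X$ and $(2P_{\mathcal U}-I)X(2P_{\mathcal V}-I)$ is
$$P_{\mathcal U}XP_{\mathcal V}+P_{\mathcal U}^\perp XP_{\mathcal V}^\perp.$$
These two terms have orthogonal row spaces and orthogonal column spaces. So
$$\|X\|_*\ge\|P_{\mathcal U}XP_{\mathcal V}\|_*+\|P_{\mathcal U}^\perp XP_{\mathcal V}^\perp\|_*.$$
We take $X=M+\Delta$ and apply the triangle inequality to the first term. ∎

## Appendix B. Technical lemmas for Section 3

### B.1 Proof of Lemma 3.3

We work in the span of $\mathcal X$. The matrices $\Gamma=\int yy^Td\nu(y)$, for $\nu$ a probability measure on $\mathcal X$, form a compact convex set. We choose one with maximal determinant; it is invertible.

For $x\in\mathcal X$, the derivative at $t=0$ of $\log\det((1-t)\Gamma+txx^T)$ is $x^T\Gamma^{-1}x-\kappa$. By maximality, it is nonpositive. This means that $xx^T\preceq\kappa\Gamma$, and we take the trace against $A$. ∎

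### B.2 Proof of Lemma 3.4

The ratio depends only on $\mathcal V$ and on the row space of $F$. By rotational invariance, we may fix $\mathcal V$ and replace $F$ with a standard Gaussian $k\times n$ matrix $G$.

The row space of $G$ is independent of $GG^T$. So the expectation we seek equals
$$\frac{\mathbb E\det(GP_{\mathcal V}G^T)^m}{\mathbb E\det(GG^T)^m}.$$
By the Gram–Schmidt procedure, $\det(GG^T)$ is a product of independent chi-squared variables with $n,n-1,\dots,n-k+1$ degrees of freedom. The same holds for $\det(GP_{\mathcal V}G^T)$, with $r$ in place of $n$. The quotient is therefore
$$\prod_{i=0}^{k-1}\prod_{j=0}^{m-1}\frac{r-i+2j}{n-i+2j}.$$
Since $r\le n$, each factor is at most $(r+2m)/(n+2m)\le(r+2m)/n$. ∎

## Appendix C. Technical lemma for Section 4

We prove Lemma 4.3, using two published results.

- **Contraction principle** [LT91, Theorem 4.12]. Let $T\subset\mathbb R^N$ be bounded, let $\varepsilon_i$ be independent uniform signs, and let $\ell\ge1$. Then
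$$\mathbb E\sup_{t\in T}\Big|\sum_i\varepsilon_i|t_i|\Big|^\ell\le2^\ell\,\mathbb E\sup_{t\in T}\Big|\sum_i\varepsilon_it_i\Big|^\ell.$$
- **Seginer's inequality** [Seg00, Theorem 1.1]. Let $\Xi$ be an $n\times n$ matrix with i.i.d. centered entries, and let $1\le\ell\le2\log n$. For an absolute constant $c$,
$$\mathbb E\|\Xi\|^\ell\le c^\ell\big(\mathbb E\max_i\|\Xi_i\|^\ell+\mathbb E\max_j\|\Xi^j\|^\ell\big).$$

Let $\mathcal W$ be the set of matrices $Z+\tau\mathbf 1^T$, with $\tau\in\mathbb R^n$, such that $\|Z\|_\diamond+\sqrt{\log n}\sum_i|\tau_i|\le1$. We define
$$\Theta=\sup_{W\in\mathcal W}\Big|\sum_{i,j}(\delta_{ij}-p)|W_{ij}|\Big|.$$
For $z\in\mathbb R$ and $t\ge0$,
$$\min(|z|,t)=|z|+|t|-\tfrac12|z+t|-\tfrac12|z-t|.$$
By homogeneity, the left side in Lemma 4.3 is thus at most $2\Theta\,(\|Z\|_\diamond+\sqrt{\log n}\sum_i\tau_i)$. It remains to bound $\Theta$.

Let $\ell=\lceil\log n\rceil\le2\log n$, and let $\Xi_{ij}=\varepsilon_{ij}\delta_{ij}$ with independent signs. We apply symmetrization and the contraction principle conditionally on $(\mathcal U,\mathcal V)$, then integrate:
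$$\|\Theta\|_{L^\ell}\le4\,\Big\|\sup_{W\in\mathcal W}|\langle\Xi,W\rangle|\Big\|_{L^\ell}.$$
By the definition of $\mathcal W$, the supremum is at most
$$\max\Big(\|\Xi\|,\ \ \frac1\rho\max_i\|\Xi_iP_{\mathcal V}\|,\ \ \frac1\rho\max_j\|P_{\mathcal U}\Xi^j\|,\ \ \frac1{\sqrt{\log n}}\max_i\Big|\sum_j\Xi_{ij}\Big|\Big).$$

We bound these four terms in $L^\ell$. Below, $c'$ denotes absolute constants. A maximum of $n$ variables costs a factor $n^{1/\ell}\le e$. Each $\|\Xi_i\|^2$ is binomial with mean $d\ge\ell/2$, so its $L^\ell$ norm is at most $c'd$. Hence $\|\Xi_i\|$ has $L^\ell$ norm at most $c'\sqrt d$, and the same holds for columns.

- The first term is at most $c'\sqrt d$, by Seginer's inequality.
- For the second term, we condition on $\Xi$ and apply Lemma 3.4 with $k=1$ and $m=\ell$. The conditional $L^\ell$ norm of $\|\Xi_iP_{\mathcal V}\|$ is at most $\|\Xi_i\|\sqrt{(r+2\ell)/n}\le2\rho\|\Xi_i\|$. This gives $c'\sqrt d$. The third term is identical.
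- For the last term, we condition on $\Omega_0$. By Khintchine's inequality, the conditional $L^\ell$ norm of $\sum_j\Xi_{ij}$ is at most $\sqrt\ell\,\|\Xi_i\|$. This again gives $c'\sqrt d$.

So $\|\Theta\|_{L^\ell}\le c'\sqrt d$, with a constant independent of $K$. By Markov's inequality, $\Theta\le e^2c'\sqrt d$ with probability at least $1-e^{-2\ell}\ge1-n^{-2}$. ∎

## References

- [Bar02] A. Barvinok. Estimating $L^\infty$ norms by $L^{2k}$ norms for functions on orbits. *Found. Comput. Math.*, 2002.
- [BJ14] S. Bhojanapalli and P. Jain. Universal matrix completion. *ICML*, 2014.
- [CG18] Y. Cheng and R. Ge. Non-convex matrix completion against a semi-random adversary. *COLT*, 2018.
- [Cha20] S. Chatterjee. A deterministic theory of low rank matrix completion. *IEEE Trans. Inf. Theory*, 2020.
- [CJSC13] Y. Chen, A. Jalali, S. Sanghavi and C. Caramanis. Low-rank matrix recovery from errors and erasures. *IEEE Trans. Inf. Theory*, 2013.
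- [Cou40] C. A. Coulson. On the calculation of the energy in unsaturated hydrocarbon molecules. *Proc. Cambridge Philos. Soc.*, 1940.
- [CR09] E. J. Candès and B. Recht. Exact matrix completion via convex optimization. *Found. Comput. Math.*, 2009.
- [CSPW11] V. Chandrasekaran, S. Sanghavi, P. Parrilo and A. Willsky. Rank-sparsity incoherence for matrix decomposition. *SIAM J. Optim.*, 2011.
- [CT10] E. J. Candès and T. Tao. The power of convex relaxation: near-optimal matrix completion. *IEEE Trans. Inf. Theory*, 2010.
- [DC20] L. Ding and Y. Chen. Leave-one-out approach for matrix completion: primal and dual analysis. *IEEE Trans. Inf. Theory*, 2020.
- [Har26] E. Hariri. Optimal matrix completion. arXiv:2611.40571, 2026.
- [HKZ11] D. Hsu, S. Kakade and T. Zhang. Robust matrix decomposition with sparse corruptions. *IEEE Trans. Inf. Theory*, 2011.
- [KLLST23] J. Kelner, J. Li, A. Liu, A. Sidford and K. Tian. Matrix completion in almost-verification time. arXiv:2308.03661, 2023.
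- [KW60] J. Kiefer and J. Wolfowitz. The equivalence of two extremum problems. *Canad. J. Math.*, 1960.
- [LLYW21] G. Liu, Q. Liu, X.-T. Yuan and M. Wang. Matrix completion with deterministic sampling: theories and methods. *IEEE Trans. Pattern Anal. Mach. Intell.*, 2021.
- [LT91] M. Ledoux and M. Talagrand. *Probability in Banach Spaces*. Springer, 1991.
- [PBN16] D. Pimentel-Alarcón, N. Boston and R. Nowak. A characterization of deterministic sampling patterns for low-rank matrix completion. *IEEE J. Sel. Top. Signal Process.*, 2016.
- [Seg00] Y. Seginer. The expected norm of random matrices. *Combin. Probab. Comput.*, 2000.
- [SS05] N. Srebro and A. Shraibman. Rank, trace-norm and max-norm. *COLT*, 2005.
- [Wal16] I. Waldspurger. Phase retrieval with random Gaussian sensing vectors by alternating projections. arXiv:1609.03088, 2016.
- [WGRM09] J. Wright, A. Ganesh, S. Rao and Y. Ma. Robust principal component analysis: exact recovery of corrupted low-rank matrices. arXiv:0905.0233, 2009.
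- [Yan26] H. Yan, Y. Cao, Y. Tong, Q. Zhang, C. Lu, X. Hu and B. Zhou. Achieving order-optimal matrix completion via nuclear norm minimization. arXiv:2612.05894, 2026.
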